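\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\osc}{osc}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\title{Exponential Limits on Absolute Stability Tests\\ for Discrete-Time Lurye Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper studies the absolute stability margin of a stable, strictly proper, discrete-time plant in feedback with one slope-restricted nonlinearity. The main result is that approximating the margin of a $b$-bit plant within a factor $2^{cb}$ is NEXP-hard, for some $c>0$, even at a fixed plant order. It follows, without any unproved hypothesis, that every stability criterion whose certificates can be checked in subexponential time is exponentially conservative on infinitely many plants. The same holds for certificates of instability. The factor is optimal up to the value of $c$, and the associated gap problem is NEXP-complete.
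\end{abstract}

\section{Introduction}

The absolute stability margin $k_{AS}$ of a plant is the supremal $k$ such that no nonlinearity with slope in $[0,k]$ destabilizes the feedback loop. In practice it is bracketed. Zames--Falb multipliers \cite{ZF,WB,Search} give a lower bound $k_{ZF}$. The Nyquist gain $k_N$ gives an upper bound, which can be strict because the Kalman conjecture fails \cite{Heath}. Seiler and Carrasco \cite{SC} improved the upper bound by constructing periodic solutions from the phase conditions of \cite{Zhang}. For their second-order example the two ends of the bracket differ by less than $10^{-5}$.

It was conjectured that $k_{ZF}=k_{AS}$. Kharitenko and Scherer \cite{KS} proved a version of this for nonlinearities of arbitrary dimension. Kharitenko \cite{Kh} then disproved the scalar conjecture with copositive multipliers, which nearly close the bracket in his example but whose cost grows factorially with their horizon. This leaves the question behind the conjecture: does \emph{any} tractable criterion determine $k_{AS}$, even roughly?

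The main contribution of this paper is a negative answer. We construct strictly proper plants of one fixed order for which it is NEXP-hard to tell whether $k_{AS}\le1$ or $k_{AS}$ is exponentially large in the bit size of the plant. Time hierarchy arguments turn this into an unconditional statement: every efficiently checkable lower or upper bound on $k_{AS}$ is off by an exponential factor on infinitely many plants (Section~\ref{sec:thms}). The construction first stores an exponentially long computation in the graph of a nonlinearity, where a static network verifies it (Section~\ref{sec:net}). The network is then carried by a large oscillation of period eight, which can persist only if the verification succeeds (Sections~\ref{sec:static} and~\ref{sec:plant}).

Hardness results are known for other robustness problems; see the survey \cite{BT}. In particular, the real structured singular value \cite{Braatz,Fu} and the joint spectral radius \cite{TB} are NP-hard to compute or approximate. Those results need growing dimension, and their algorithmic consequences assume $\mathrm P\ne\mathrm{NP}$. Exponential size bounds for polynomial Lyapunov certificates of polynomial vector fields appear in \cite{Zhao}. To our knowledge, no earlier result limits the accuracy of all efficiently checkable criteria for the scalar Lurye problem.

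Several ingredients are borrowed. The carrier oscillation sits at the boundary of the phase condition in \cite{SC}, where the nonlinearity is forced to be a staircase. Verifying an exponentially large table by local queries follows \cite{BFL}, and encoding the instance in lengths under a fixed local rule follows \cite{GI}. Sidon sets, averaging and Razumikhin's argument at a near-maximum are standard tools.

\section{Notation}

$S_{0,k}$ is the set of $\phi:\R\to\R$ with $\phi(0)=0$ and all difference quotients in $[0,k]$. Its odd members form $S^{\rm odd}_{0,k}$, and those vanishing on $(-\infty,0]$ form $S^+_{0,k}$. Such functions act on vectors entrywise, and $(a)_+:=\max(a,0)$.

A \emph{plant} is a strictly proper scalar transfer function with rational coefficients and all poles in the open unit disk. The $\ell_1$ norm of an impulse response is $\|\cdot\|_1$. The \emph{size} of an object is the length of its binary description.

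Vectors indexed by $\Z_T:=\Z/T\Z$ are identified with $T$-periodic sequences. We write $\ip{x}$ for the mean of $x$, and set $\ip{x,y}:=\ip{xy}$, $|x|:=\ip{x,x}^{1/2}$ and $\osc x:=\max x-\min x$. Both the maximum norm and its induced norm are written $\|\cdot\|_\infty$.

$\mathrm{NTIME}(f)$ is the class of languages accepted in nondeterministic time $O(f)$. As usual, $\mathrm{NE}=\mathrm{NTIME}(2^{O(n)})$ and $\mathrm{NEXP}=\mathrm{NTIME}(2^{n^{O(1)}})$.

\section{Problem statement}

The Lurye system with plant $G$, nonlinearity $\phi$ and disturbance $d$ is
\begin{equation}\label{eq:lurye}
y=-Gv+d,\qquad v_t=\phi(y_t).
\end{equation}
The margin $k_{AS}$ is the supremum of those $k$ for which \eqref{eq:lurye}, with $d=0$, is globally asymptotically stable for every $\phi\in S_{0,k}$. We say that $G$ has \emph{peak gain at most $\Gamma$ on $S_{0,K}$} if, for every $\phi\in S_{0,K}$, every bounded solution on $t<0$ satisfies $\|y\|_\infty\le\Gamma\|d\|_\infty$.

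The \emph{gap problem} takes a plant $G$ and integers $K,\Gamma\ge2$. It asks to distinguish the following cases, one of which is promised to hold.
\begin{itemize}
\item[(Y)] For some $\phi\in S^{\rm odd}_{0,1}$, system \eqref{eq:lurye} with $d=0$ has a nonzero periodic solution.
\item[(N)] $G$ has peak gain at most $\Gamma$ on $S_{0,K}$.
\end{itemize}

A \emph{stability test} is a nondeterministic algorithm that accepts a pair $(G,k)$ only if $k\le k_{AS}$. An \emph{instability test} accepts only if $k\ge k_{AS}$. A test may thus guess a multiplier, a Lyapunov function or a cycle. Only the time needed to check the guess is counted.

\section{Preliminary Results}

The first of three preliminary results is the inequality underlying Zames--Falb multipliers \cite{WB}.

\begin{lemma}\label{lem:zf}
Let $\phi\in S_{0,K}$, $y\in\R^{\Z_T}$ and $v=\phi(y)$. Every permutation matrix $U$ satisfies $\ip{v,(I-U)y}\ge|(I-U)v|^2/(2K)$.
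\end{lemma}
\begin{proof}
A primitive $\Phi$ of $\phi$ satisfies $\Phi(b)-\Phi(a)-\phi(a)(b-a)\ge(\phi(b)-\phi(a))^2/(2K)$. Take $a=y_t$, $b=(Uy)_t$ and average over $t$.
\end{proof}

Case (Y) gives $k_{AS}\le1$. The next lemma shows that case (N) gives $k_{AS}\ge K$.

\begin{lemma}\label{lem:exp}
In case {\rm(N)}, system \eqref{eq:lurye} with $d=0$ is globally exponentially stable, uniformly over $S_{0,K}$.
\end{lemma}
\begin{proof}
A trajectory from an initial state in the unit ball, extended by zero into the past, solves \eqref{eq:lurye} with $d$ equal to the free response of the plant. Such trajectories are therefore uniformly bounded. If their outputs did not tend to zero uniformly, time shifts and the Arzel\`a--Ascoli theorem would produce $\phi\in S_{0,K}$ and a nonzero bounded solution on $t<0$ with $d=0$. This contradicts (N), so the unit ball is mapped into the ball of radius $1/2$ in a fixed time. The same holds at every scale, since $S_{0,K}$ is invariant under $\phi\mapsto\phi(s\,\cdot)/s$.
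\end{proof}

The last result writes a computation along a cycle. Given a Boolean formula $\Psi$ and shifts $s_1,\dots,s_q$, call $f=(f_1,\dots,f_h):\Z_M\to\{0,1\}^h$ \emph{valid} if $\Psi(f(n+s_1),\dots,f(n+s_q))$ is true for all $n$.

\begin{lemma}\label{lem:table}
For each $L\in\mathrm{NE}$ there are fixed $h,q,\Psi$ with the following property. From a word $w$ one can compute, in polynomial time, an odd $M\ge3$ and shifts $s_i$, all of size $O(|w|)$, such that:
\begin{itemize}
\item if $w\in L$, some valid $f$ has $\sum_nf_1(n)=1$;
\item if $w\notin L$, no valid $f$ has $\sum_nf_1(n)\le2$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\nu$ have binary expansion $1w$. A fixed one-tape nondeterministic machine halts on the unary input $1^\nu$ within $\nu^{O(1)}$ steps, and accepts exactly when $w\in L$. Choose a large enough odd $B=\nu^{O(1)}$ and put $M=B^2$. As in the Cook--Levin theorem \cite{Sipser}, $w\in L$ if and only if some $B\times B$ array over a fixed alphabet starts with the initial configuration, has only legal $2\times3$ windows, and avoids the rejecting state. Store the array row after row along $\Z_M$, in a fixed number of components of $f$.

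Require $f_2(n)=f_2(n-1)$ exactly when $f_1(n)=1$. Since $M$ is odd, $\sum f_1$ is then odd. If it is at most two, $f_1$ marks a single point, which we take as $n=0$. For $0<s<M$, the indicator of $[0,s)$ is the only sequence that equals $1$ when $f_1(n)=1$, equals $0$ when $f_1(n-s)=1$, and otherwise repeats its previous value. Two such components locate the input and the first row. The indicator of the first column equals $f_1$ on the first row and its own value at $n-B$ elsewhere. With these components, all conditions on the array form a fixed Boolean condition on a fixed number of shifts.
\end{proof}

\section{Main Results}

\subsection{Construction of a network}\label{sec:net}

The intermediate object is a static equation on a cycle.

\begin{definition}
A \emph{network} consists of an odd $N$, an integer $K\ge2$, a tolerance $\delta\in(0,1)$, and two operators on $\R^{\Z_N}$:
\begin{itemize}
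\item a real circulant $P$ whose symbol vanishes outside a symmetric set of frequencies $\Omega\ni0$, with $P\mathbf1=-\kappa\mathbf1$ and $\kappa\ge1$;
\item a strictly causal filter $F$ with rational taps and length less than $N$, with $F\mathbf 1=0$ and $\|F\|_1\le1/(10K)$.
\end{itemize}
An \emph{exact pattern} is a vector $\alpha\ne0$ with entries in $[0,1]\cap\delta\Z$ such that $\alpha=\psi(P\alpha+F\alpha)$ for some $\psi\in S^+_{0,1/2}$. An \emph{approximate pattern} is a pair $\alpha^\pm$, with $\alpha:=(\alpha^++\alpha^-)/2\ne0$, such that
\begin{equation}\label{eq:pattern}
\alpha^\pm=\psi^\pm(P\alpha+F\alpha^\pm+r^\pm),\qquad \psi^\pm\in S^+_{0,K},\quad \|r^\pm\|_\infty\le\delta\|\alpha\|_\infty .
\end{equation}
\end{definition}

\begin{proposition}\label{prop:net}
For each $L\in\mathrm{NE}$ there is an integer $m$ with the following property. From $w$ and $K\ge2$ one obtains a network with $|\Omega|=3m$, with $F$ of length less than $m$, and with $N,\|P\|_\infty,1/\delta\le2^{O(|w|)}K^{O(1)}$. If $w\in L$ it has an exact pattern. If $w\notin L$ it has no approximate pattern. Its data, including any requested number of digits of the symbol of $P$, are computable in polynomial time.
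\end{proposition}

\begin{proof}
\emph{A) Constraints.} Take the data of Lemma~\ref{lem:table} and put $\gamma=1/(8qh)$. For $f:\Z_M\to[0,2K]^h$ we impose a fixed number of constraints $\ell_j(n)\notin[\underline b_j,\overline b_j]$, each for all $n$:
\begin{enumerate}
\item each $f_k(n+s_1)$ avoids $[\gamma,1-\gamma]$ and $[1+\gamma,2K]$;
\item for each assignment falsifying $\Psi$, the Hamming distance to it, written as an affine function of the $f_k(n+s_i)$, avoids $[-\frac12,\frac12]$;
\item $\sum_{n'}f_1(n')$ avoids $[\frac54,2KM]$.
\end{enumerate}
A valid $f$ with $\sum f_1=1$ misses each interval by at least $\gamma$. Conversely, if $f$ satisfies 1 and 2 and has $\sum f_1<5/2$, then rounding gives a valid $f$ with $\sum f_1\le2$.

\emph{B) Channels.} Let $S$ consist of $0$ and distinct powers $10^1,\dots,10^\nu$, named in increasing order
\[
p_1,\dots,p_6;\qquad t_{ik}\ \ (1\le i\le q,\ 0\le k\le h);\qquad c_j,c_j'\ \ (\text{one pair per constraint}).
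\]
Put $m=10^{\nu+1}+1$. The nonzero elements of $S$ satisfy no nontrivial relation modulo $m$ with coefficients in $[-4,4]$. Hence the differences of distinct elements of $S$ are distinct in $\Z_m$, and
\begin{equation}\label{eq:sidon}
(S-S)\cap(p_1+S-S)=S\cup(p_1-S),\qquad 2p_1-p\notin S-S\quad(p\in S\setminus\{p_1\}).
\end{equation}
Set
\[
N=mM,\qquad \Lambda=3M^3,\qquad \sigma=(2mMK)^{-10},\qquad\delta=\sigma^{10}.
\]
\emph{Channel} $p$ of $\alpha$ is the sequence $\alpha_p(n):=\alpha(p+mn)$, $n\in\Z_M$, with mean $\bar\alpha_p$. Define
\begin{gather*}
z=-\Lambda\sum_{p\in S\setminus\{0\}}\bar\alpha_p,\qquad
\chi_p(s)=M^2\sum_{n}\alpha_p(n)\cos\frac{2\pi(s-n)}M,\\
\mathcal L=\bar\alpha_{p_3}-\bar\alpha_{p_4}-2M\sum_j(\bar\alpha_{c_j}-\bar\alpha_{c_j'}).
\end{gather*}
When $\alpha$ is supported on the channels in $S$ and $\bar\alpha_0=1$, we prescribe the input $a=(P+F)\alpha$ on these channels:
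\begin{equation}\label{eq:inputs}
\begin{aligned}
a_0&=z-\Lambda+\sigma^{-8}(\bar\alpha_{p_1}-\bar\alpha_{p_2}),&
a_{t_{ik}}&=z+4\sigma+2k\sigma^3+\chi_{p_5}(n+s_i+\tfrac14),\\
a_{p_1}&=z+\sigma+\sigma\mathcal L,& a_{p_2}&=z+\sigma,\\
a_{p_3}&=z+2\sigma+2\sigma^5,& a_{p_4}&=z+2\sigma,\\
a_{c_j}&=z+2\sigma+2\sigma^5+\sigma^4(\ell_j(n)-\underline b_j),& a_{c_j'}&=z+2\sigma+\sigma^4(\ell_j(n)-\overline b_j),\\
a_{p_5}&=z+3\sigma+\chi_{p_6}(n),& a_{p_6}&=z+3\sigma+\chi_{p_5}(n).
\end{aligned}
\end{equation}
In constraints 1 and 2, $f_k(n+s_i)$ stands for $\sigma^{-3}(\alpha_{t_{ik}}(n)-\alpha_{t_{i,k-1}}(n))$. These terms form $F$. In constraint 3, $\sum f_1$ stands for $M\sigma^{-3}(\bar\alpha_{t_{11}}-\bar\alpha_{t_{10}})$. This term and all the others belong to $P$. Informally, $p_5$ and $p_6$ generate addresses, the $t_{ik}$ read the table, the $c_j,c_j'$ detect violations, and $p_1,p_2$ sustain channel $0$ if there are none.

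Read each constant in \eqref{eq:inputs} as a multiple of $\bar\alpha_0$. The term from channel $p'$ to channel $p$ is then a convolution supported on lags congruent to $p-p'$ modulo $m$. These residues are distinct for $p\ne p'$, and each channel acts on itself by the same term $-\Lambda\bar\alpha_p$. The terms therefore extend by shift invariance to all channels. For each residue $l\notin S-S$, let every channel $i$ also receive $-\sigma^{-18}\bar\alpha_{i-l}$.

This defines $P$ and $F$. The symbol of $P$ is supported on the frequencies $2\pi i/N$ with $i\equiv0,\pm1\pmod M$. Also $\|P\|_\infty\le m\sigma^{-18}$ and $\kappa\ge1$. The taps of $F$ are at lags in $(0,m)$, have modulus at most $2\sigma$, and sum to zero. Thus we have a network of the stated size.

\emph{C) Channels outside $S$.} Let $\alpha^\pm\ge0$, let the largest channel mean of $\alpha$ be $\bar\alpha_0=1$, and allow input errors up to $M\sigma^{10}$. We have $\alpha^\pm_p\le2M\bar\alpha_p$ and $|\chi_p|\le M^3\bar\alpha_p$. Hence channel $i-l$ contributes to the input of channel $i$ at most $\bar\alpha_{i-l}$ times
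\begin{equation}\label{eq:lags}
-\sigma^{-18}\ \ (l\notin S-S),\qquad 5\sigma\ \ (l\in S\setminus\{0\}),\qquad \sigma^{-8}\ \ (l=-p_1),\qquad -1\ \ (\text{otherwise}).
\end{equation}
Suppose $\bar\alpha_{p_1}\ge\sigma^9$. By \eqref{eq:sidon}, a channel outside $S\cup(p_1-S)$ receives at most $-\sigma^{-9}$ from channel $0$ or from channel $p_1$. Its input is therefore negative. Suppose also that $\alpha$ vanishes on these channels. Any other channel outside $S$ is $i=p_1-p$ with $p\ne0,p_1$. Then $\bar\alpha_{i+p_1}=0$ by \eqref{eq:sidon}, and channel $0$ contributes at most $-1$. The input of channel $i$ is negative as well.

\emph{D) The case $w\in L$.} Take a valid $f$ with $\sum f_1=1$. The $M$ numbers $\chi(n):=M^2\sigma^2\cos(2\pi(n+\frac14)/M)$ are separated by at least $2M^2\sigma^2\sin\frac\pi M\sin\frac\pi{2M}\ge4\sigma^2$. Let $\psi_0\in S^+_{0,1/2}$ have slope $1/2$ on the disjoint intervals
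\begin{gather*}
[\sigma,\sigma+2\sigma^7],\qquad[2\sigma,2\sigma+2\sigma^5],\qquad 3\sigma+M^2\sigma^2+[-2\sigma^2,0],\\
4\sigma+\chi(n)+[2(k-1)\sigma^3,2k\sigma^3]\quad\text{whenever } f_k(n)=1,
\end{gather*}
and on one more interval, starting at $1$, whose length makes $\sup\psi_0=1$. Elsewhere the slope is zero.

We solve $\alpha_p=\psi_0(a_p-z)$ for $p\in S$, and set the other channels to zero. Take $\alpha_{p_5}=\alpha_{p_6}=\sigma^7+\sigma^5+\sigma^2\mathbf 1_{n=0}$. This is consistent because $M^2(1-\cos\frac{2\pi}M)\ge8$, and it gives $\chi_{p_5}(n+\frac14)=\chi(n)$. The channels $t_{ik}$ then return exactly the values $f_k(n+s_i)$. Since $\gamma\ge2\sigma$, the channels $c_j$ and $c_j'$ are always on the same side of the second interval, so their outputs agree. Hence $\mathcal L=\sigma^5$, $\alpha_{p_1}=\sigma^7$ and $\alpha_{p_2}=0$. Finally $a_0-z=\sigma^{-1}-\Lambda\ge3$, so $\alpha_0=1$.

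Because $|z|<\sigma$, the function $\psi:=\psi_0(\cdot-z)$ lies in $S^+_{0,1/2}$. By part C, all channels outside $S$ have negative input. All entries of $\alpha$ are multiples of $\sigma^7$, so $\alpha$ is an exact pattern.

\emph{E) An approximate pattern implies $w\in L$.} Shift and scale the pattern so that the largest channel mean is $\bar\alpha_0=1$. Then $\|r^\pm\|_\infty\le M\sigma^{10}$. Some input of channel $0$ is at least $1/K$, so \eqref{eq:lags} gives $\bar\alpha_{p_1}\ge\sigma^9$. By part C, $\alpha$ is supported on $S$, and \eqref{eq:inputs} holds up to the errors $r^\pm$. The equation for $a_0$ gives $\bar\alpha_{p_1}-\bar\alpha_{p_2}\ge\sigma^8$. This difference is at most $K(\sigma\mathcal L+2M\sigma^{10})_+$, so $\mathcal L\ge\sigma^8$. By linearity and symmetry we may assume $\mathcal L(\alpha^+)\ge\sigma^8$.

Let $g_k(n)=z+4\sigma+2k\sigma^3+\chi_{p_5}(n+\frac14)$, and define
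\[
f^\pm_k(n)=\sigma^{-3}\bigl(\psi^\pm(g_k(n))-\psi^\pm(g_{k-1}(n))\bigr)\in[0,2K].
\]
Evaluate constraints 1 and 2 on $f^+$, and constraint 3 on $(f^++f^-)/2$. Let $a_{c_j},a_{c_j'}$ be the resulting error-free values in \eqref{eq:inputs}. The functions $\psi^\pm$ are $K$-Lipschitz, so the errors change $\mathcal L(\alpha^+)$ by less than $\sigma^9$. Therefore
\[
\psi^+(a_{p_3})-\psi^+(a_{p_4})>2\sum_{j,n}\bigl(\psi^+(a_{c_j}(n))-\psi^+(a_{c_j'}(n))\bigr).
\]
Every summand is nonnegative. If $\ell_j(n)\in[\underline b_j,\overline b_j]$, then $a_{c_j}(n)\ge a_{p_3}$ and $a_{c_j'}(n)\le a_{p_4}$, so that summand is at least the left side. This is impossible, and all constraints hold. In particular $\sum f_1^+<5/2$. Part A and Lemma~\ref{lem:table} give $w\in L$.
\end{proof}

\subsection{Construction of the averaged system}\label{sec:static}

Fix a network and an integer $Q\ge\max(10,N,K,\|P\|_\infty,1/\delta)$. The gain $A$ below is a fixed, sufficiently high power of $Q$. In this subsection $C$ denotes positive quantities bounded by fixed powers of $Q$, \emph{independent of $A$ and $\phi$}. The symbol $o$ denotes a quantity of norm at most $CA^{-1/4}$.

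Let $T=8N$. Since $N$ is odd, each $t\in\Z_T$ is uniquely $Nr+8u$ with $r\in\Z_8$ and $u\in\Z_N$. A vector $x\in\R^{\Z_T}$ thus has eight \emph{rows} $x_{[r]}\in\R^{\Z_N}$. Let $J$ be the delay by $N$, so that $(Jx)_{[r]}=x_{[r-1]}$. The operators $P$ and $F$ act row by row. In particular, $F$ now means the filter $F(z^8)$.

Let $\mathcal V\subset\R^{\Z_N}$ be the span of the frequencies in $\Omega\setminus\{0\}$, with orthogonal projection $\Pi_{\mathcal V}$. Define
\[
X'=\operatorname{span}\{\cos(\pi r/4),\sin(\pi r/4)\},\qquad X''=\{x:\ J^4x=-x,\ \text{all rows lie in }\mathcal V\}.
\]
These spaces are orthogonal and shift invariant. Let $\Pi$ be the orthogonal projection onto $X=X'\oplus X''$, and write $\Pi v=v'+v''$. Put
\[
R=Q^6,\quad\Theta=I+R(J-J^{-1}),\quad L_0=2R+1+Q,\quad\lambda=11L_0,\quad\kappa_1=(2+\sqrt2)\kappa .
\]
Define shift-invariant operators $H$ and $D$ on $X$ by
\begin{align*}
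&\text{on }X':&H&=8A(I-J),&D&=(8A+\kappa_1)(I-J)-A(I+J),\\
&\text{on }X'':&H&=P+\Theta,&D&=\Theta+\lambda J^2 .
\end{align*}
On $X'$ we have $J+J^{-1}=\sqrt2I$, so the symmetric part of $D$ is at least $(A/2)I$. On $X''$ the operator $J^2$ is skew, so the symmetric part of $D$ is $I$.

For $\phi\in S_{0,K}$ and $x\in X$, consider the static equation
\begin{equation}\label{eq:static}
v=\phi(y),\qquad y=Hx-D\Pi v+Fv .
\end{equation}
Suppose $\tilde v$ solves the same equation with a vector $g$ added to $y$. The slope restriction and the positivity of $D$ give $|\tilde v-v|^2/K\le\ip{\tilde v-v,g}+\|F\|_1|\tilde v-v|^2$. Hence
\begin{equation}\label{eq:lip}
|\tilde v-v|\le2K|g| .
\end{equation}
The same argument gives $|v|\le2K|Hx|$, also when $\phi$ is replaced by $s\phi$ with $0\le s\le1$. By Schaefer's fixed point theorem and \eqref{eq:lip}, equation \eqref{eq:static} has a unique solution $v=V(x)$.

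Write $E=\Pi v-x=E'+E''$. Then $y=y'+y''+Fv$, where
\begin{equation}\label{eq:y}
y':=A(I+J)v'-(I-J)(8AE'+\kappa_1v'),\qquad y'':=Px''-\lambda J^2v''-\Theta E''.
\end{equation}
The rows of $y'$ are constants $Y_r$, and the rows of $y-y'$ have mean zero. The vector $y'$ is the carrier. The next lemma shows that everything else is bounded independently of $A$.

\begin{lemma}\label{lem:apriori}
The solution of \eqref{eq:static} satisfies $|v''|\le\max(|x''|/4,\,C|x'|)$. Moreover $\osc v\le C|x|$ and $\|y-y'\|_\infty\le C|x|$.
\end{lemma}
\begin{proof}
Since $\ip{y}=0$, we have $\ip{v,y}=\frac1{2T^2}\sum_{s,t}(v_s-v_t)(y_s-y_t)$. This is at least $T^{-2}\osc v\,\osc y$ and at least $|v-\ip v|^2/K$. Hence $\ip{v,Fv}\le\ip{v,y}/2$. Also $|Fv|\le|y|/10$, so $|y'|\le2\osc y$. It follows that
\begin{equation}\label{eq:cov}
|y'|\osc v\le4T^2\ip{v,y'+y''}\le4T^2\bigl(|v'||y'|+|y''|\osc v\bigr).
\end{equation}
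Therefore either (a) $\osc v\le8T^2|v'|$, or (b) $|y'|\le8T^2|y''|$.

The middle term of \eqref{eq:cov} is nonnegative. This gives $\frac A2|v'|^2\le16A|v'||x'|+L_0|v''||x''|$, and so
\begin{equation}\label{eq:vp}
|v'|\le32|x'|+(2L_0|v''||x''|/A)^{1/2}.
\end{equation}
The normal operator $I-J^2$ commutes with $F$, and its nonzero eigenvalues have modulus at least $1$. Thus $|\ip{v,(I-J^2)Fv}|\le\|F\|_1|(I-J^2)v|^2$, and Lemma~\ref{lem:zf} yields $\ip{v,(I-J^2)(y'+y'')}\ge0$. Substituting $y''=Hx''-\Theta v''-\lambda J^2v''$ gives
\begin{equation}\label{eq:vpp}
\lambda|v''|^2\le2|v'||y'|+2L_0|v''|(|v''|+|x''|).
\end{equation}

Suppose $|v''|>|x''|/4$. In case (a), $|v''|\le\osc v\le C|v'|$. In case (b), $|y'|\le C|v''|$, and \eqref{eq:vpp} with $\lambda=11L_0$ again gives $|v''|\le C|v'|$. For large $A$, \eqref{eq:vp} then implies $|v''|\le C|x'|$. This proves the first claim.

It follows that $|v''|$, $|v'|$ and $|y''|$ are at most $C|x|$. In case (a) this bounds $\osc v$. In case (b) use $|v|\le K|y|\le2K|y'+y''|\le C|y''|$. Finally, $\|Fv\|_\infty\le\osc v$.
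\end{proof}

The following lemma is the core of the construction. It shows that the carrier can keep its amplitude only while it supports a pattern.

\begin{lemma}\label{lem:slow}
Suppose the network has no approximate pattern. Let $\phi\in S_{0,K}$ and $0<\eta\le A^{-2}$. Then every bounded sequence $(x_n)_{n\le0}$ in $X$ with
\begin{equation}\label{eq:slow}
x_{n+1}=x_n+\eta\,(\Pi V(x_n)-x_n+\rho_n)
\end{equation}
satisfies $\sup|x_n|\le CA^2\sup|\rho_n|$.
\end{lemma}
\begin{proof}
By \eqref{eq:slow}, $\sup|x''_n|\le\sup|v''_n|+\sup|\rho_n|$. Lemma~\ref{lem:apriori} then gives $\sup|x_n''|\le C\sup|x_n'|+2\sup|\rho_n|$. After rescaling $x$ and $\phi$, it suffices to derive a contradiction from
\[
\sup|x'_n|=1,\qquad\sup|\rho_n|\le A^{-2}.
\]
Under these assumptions $|x|$, $|E|$, $\osc v$ and $\|y-y'\|_\infty$ are at most $C$ at every step.

\emph{A) Dissipation.} Let $\xi=(I-J^{-1})y'$, whose rows are the constants $\xi_r=Y_r-Y_{r+1}$. Put $B=\ip{v,\xi}$ and $\mu=8(2-\sqrt2)$. From \eqref{eq:y},
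\begin{gather}
\xi=A(J-J^{-1})v'-\mu AE'-2\kappa v',\label{eq:xi}\\
\Delta:=-\mu A\ip{x',E'}=B+2\kappa|v'|^2+\mu A|E'|^2.\label{eq:Delta}
\end{gather}
By \eqref{eq:slow},
\begin{equation}\label{eq:energy}
|x'_{n+1}|^2-|x_n'|^2=-\frac{2\eta}{\mu A}\Delta_n+O(C\eta A^{-2}).
\end{equation}

\emph{B) Level sets.} For $\tau\in[\min y,\max y)$ let $U_\tau=\{t:y_t>\tau\}$ and $B_\tau=\ip{\mathbf1_{U_\tau},\xi}$. Up to a constant, $v=\int\mathbf1_{U_\tau}\,d\phi(\tau)$. Thus $B=\int B_\tau\,d\phi(\tau)$, and the total mass of $d\phi$ on this range is $\osc v\le C$.

The set $U_\tau$ maximizes $\ip{\mathbf1_U,y-\tau}$ over all $U$. Comparing it with its shift gives $\ip{\mathbf1_{U_\tau},(I-J^{-1})y}\ge0$. Say that $\tau$ \emph{splits} a row if $U_\tau$ contains some but not all of that row. Then:
\begin{itemize}
\item[(i)] $B_\tau\ge-C$ always, because $\|y-y'\|_\infty\le C$.
\item[(ii)] $B_\tau\ge0$ if $\tau$ splits no row, because the rows of $y-y'$ have mean zero.
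\item[(iii)] $B_\tau\ge|\xi_r|/T-C$ if $\tau$ splits row $r$.
\end{itemize}
For (iii), note that all entries of $y$ in a split row are within $C$ of $\tau$. Adding or removing one point of that row gives a set that is within $C$ of maximizing, so the bound in (i) holds for it too. One of these two changes lowers $B_\tau$ by $|\xi_r|/T$.

Call $\tau$ \emph{costly} if $B_\tau\ge\sqrt A$. By (i) and \eqref{eq:Delta}, for a suitable $C$ we have
\begin{equation}\label{eq:cost}
\mu A|E'|^2\le\Delta+C,\qquad \int_{\rm costly}d\phi\le(\Delta+C)/\sqrt A .
\end{equation}

\emph{C) A nearly stationary step.} Choose $n_*$ with $|x'_{n_*}|^2\ge1-A^{-2}$. Let $W$ consist of the $\lceil\eta^{-1}\ln A\rceil$ indices just before $n_*$. Summing \eqref{eq:energy} over $W$, and over its last $\lceil\eta^{-1}\rceil$ indices, gives
\begin{equation}\label{eq:window}
\sum_{n\in W}\eta(\Delta_n+C)\le C\ln A,\qquad \Delta_{n_1}\le C/A
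\end{equation}
for some $n_1$ among those last indices. By \eqref{eq:cost} and Cauchy--Schwarz, $\sum_W\eta|E_n'|=o$. Hence $x_n'=x'_{n_*}+o$ throughout $W$.

The sinusoid $(J-J^{-1})x'_{n_*}$ has amplitude $2-o$. Relabel the rows cyclically so that its modulus is smallest on rows $0$ and $4$. On the other rows its modulus is at least $2\sin(\pi/8)-o$. For $n\in W$ with $|E_n'|\le1/100$, equation \eqref{eq:xi} gives $|\xi_r|\ge A/2$ for $r\ne0,4$. By (iii), every level that splits such a row is then costly. Consequently
\begin{equation}\label{eq:flat}
\osc v_{[r]}\le C(\Delta_n+C)/\sqrt A\qquad(r\ne0,4).
\end{equation}
If $|E'_n|>1/100$, the same bound follows from \eqref{eq:cost} and $\osc v\le C$.

Now $v''_{[r]}=\Pi_{\mathcal V}(v_{[r]}-v_{[r+4]})/2$, and $x''$ is an exponential average of $v''+\rho''$. The weight in $x''_{n_1}$ of the indices before $W$ is $O(1/A)$. By \eqref{eq:window} and \eqref{eq:flat}, at step $n_1$ the quantities $x''_{[r]}$, $v''_{[r]}$ and $\osc v_{[r]}$ are $o$ for $r\ne0,4$. We stay at this step for the rest of the proof. There $E'=o$, the costly levels have mass $o$, and
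\begin{equation}\label{eq:Bneg}
B\le-2\kappa|v'|^2+C/A\le-1 .
\end{equation}

\emph{D) The shape of $v$.} By \eqref{eq:Bneg}, some level has $B_\tau<0$. By (ii) it splits a row, which must be row $0$ or row $4$. Then (iii) gives $|\xi_0|=|\xi_4|\le C$. The sinusoid $y'$ has amplitude at least $2A$ by \eqref{eq:y}. After replacing $r$ by $r+4$ if necessary, we obtain
\[
Y_r=A_1\cos\bigl(\pi(r-\tfrac12)/4\bigr)+O(C),\qquad A_1\ge A.
\]
Thus rows $0,1$ of $y$ lie far above all the others, rows $4,5$ lie far below, and $\xi_1\ge A/2$. Define
\[
\theta^+=\max y_{[1]},\quad\theta^-=\min y_{[5]},\quad
\alpha^+=(v_{[0]}-\phi(\theta^+))_+,\quad\alpha^-=(\phi(\theta^-)-v_{[4]})_+ ,
\]
and $\alpha=(\alpha^++\alpha^-)/2$.

If $\min y_{[0]}\le\tau<\theta^+$, then $U_\tau$ lies in rows $0,1$ and meets row $1$. Hence $B_\tau\ge\xi_1/T-C$, and $\tau$ is costly. The same holds for $\theta^-\le\tau<\max y_{[4]}$, by passing to complements. Therefore
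\begin{equation}\label{eq:rows}
v_{[0]}=\phi(\theta^+)+\alpha^++o,\qquad v_{[4]}=\phi(\theta^-)-\alpha^-+o .
\end{equation}
The remaining levels in $[\theta^-,\theta^+)$ split neither row $0$ nor row $4$. They are costly or covered by (ii), so $B_\tau\ge0$ on all of $[\theta^-,\theta^+)$.

For $\tau\ge\theta^+$ the set $U_\tau$ lies in row $0$, and for $\tau<\theta^-$ its complement lies in row $4$. Thus every $g\in X'$ satisfies
\[
\ip{v,g}=\tfrac14\,g_{[0]}\ip\alpha+\int_{\theta^-}^{\theta^+}\ip{\mathbf1_{U_\tau},g}\,d\phi(\tau).
\]
The choice $g=\xi$ gives $B\ge\xi_0\ip\alpha/4$. For $g=\cos(\pi r/4)$ the integrand is also nonnegative, because $g$ has mean zero and the rows where $g>0$ lie above those where $g<0$. Since $|g|^2=1/2$, this gives $|v'|^2\ge\ip\alpha^2/8$. Combining both bounds with \eqref{eq:Bneg} yields
\begin{equation}\label{eq:threshold}
\ip\alpha\ge1/C,\qquad\xi_0+\kappa\ip\alpha\le C/A .
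\end{equation}

\emph{E) Extraction of a pattern.} Let $e=E''_{[0]}$. By \eqref{eq:rows}, $x''_{[0]}=\Pi_{\mathcal V}\alpha-e+o$. Also $P\Pi_{\mathcal V}\alpha=P\alpha+\kappa\ip\alpha$. Equation \eqref{eq:y} and part C now give
\[
y_{[0]}=Y_0+P\alpha+\kappa\ip\alpha-(P+I)e+F\alpha^++o,\qquad y_{[1]}=Y_1-Re+o .
\]
The same formulas, with $\alpha^-$ in place of $\alpha^+$, give $-y_{[4]}$ and $-y_{[5]}$. By \eqref{eq:threshold}, the vectors $a^+:=y_{[0]}-\theta^+$ and $a^-:=\theta^--y_{[4]}$ satisfy
\[
a^\pm+s=P\alpha+F\alpha^\pm-(P+I)e+o,\qquad s:=R\max(-e)+(-\xi_0-\kappa\ip\alpha)_+ .
\]
Since $\ip e=0$, we have $s\ge R\|e\|_\infty/N$. Since $\alpha\ne0$, some entry of $a^+$ or $a^-$ is positive. Hence
\[
(Q^5-Q-1)\|e\|_\infty\le(Q+1)\|\alpha\|_\infty+o .
\]
Recall that $\|\alpha\|_\infty\ge1/C$ and $\delta\ge1/Q$. For large $A$, the error $-(P+I)e+o$ is therefore at most $\delta\|\alpha\|_\infty$. Finally, $\alpha^\pm=\psi^\pm(a^\pm+s)$, where
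\[
\psi^\pm(a):=\pm\bigl(\phi(\theta^\pm\pm(a-s)_+)-\phi(\theta^\pm)\bigr)\in S^+_{0,K}.
\]
So $\alpha^\pm$ is an approximate pattern, which is a contradiction.
\end{proof}

\subsection{Construction of the plant}\label{sec:plant}

It remains to realize \eqref{eq:static} and \eqref{eq:slow} by a single strictly proper plant. Two banks of lightly damped resonators are used.

\begin{proposition}\label{prop:plant}
Fix bounds on $|\Omega|$ and on the length of $F$. From $O(\log Q)$ digits of the data of a network one can compute, in time polynomial in $\log Q$, a plant $G$ of bounded order and an integer $\Gamma$, both of size $O(\log Q)$. If the network has an exact pattern then {\rm(Y)} holds. If it has no approximate pattern then {\rm(N)} holds.
\end{proposition}
\begin{proof}
The gain $A$ is now fixed, and $C$ may depend on it. Let $1/\varepsilon$ be a fixed, sufficiently high power of $Q$; the quantities $C$ do not depend on $\varepsilon$. Let $e_t\in X$ represent evaluation at $t$ modulo $T$, so that $\Pi v=\frac1T\sum_{t=0}^{T-1}v_te_t$. Define $G_0$ by
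\begin{equation}\label{eq:plant}
\begin{aligned}
\zeta_{t+1}&=\zeta_t+\varepsilon(v_te_t-D^{-1}\zeta_t),\\
x_{t+1}&=x_t+\varepsilon^2(v_te_t-x_t),\\
-(G_0v)_t&=\ip{e_t,Hx_t-\zeta_t}+(Fv)_t .
\end{aligned}
\end{equation}
If $Z$ is the cyclic shift, then $e_t=Z^te_0$. In the coordinates $Z^{-t}\zeta_t$ and $Z^{-t}x_t$ the system is therefore time invariant. It is strictly proper, and its order is bounded because $\dim X=4|\Omega|-2$.

The symmetric part of $D^{-1}$ is at least $\|D\|^{-2}I$. Hence $\|I-\varepsilon D^{-1}\|\le1-\varepsilon/C$, and the state matrix of the resonators has norm at most $1-\varepsilon^2$. Write their realization in an orthonormal Fourier basis and round its entries to multiples of $\varepsilon^{20}$. The result is a plant $G$ of size $O(\log Q)$ with $\|G-G_0\|_1\le\varepsilon^{10}$. Put $\Gamma=2\varepsilon^{-2}$.

\emph{A) An exact pattern exists.} Let $v$ have rows $v_{[0]}=\alpha$, $v_{[4]}=-\alpha$ and zero elsewhere. Then $v'=\frac12\ip\alpha\cos(\pi r/4)$. Set $y=(H-D)\Pi v+Fv$, which is described by \eqref{eq:y} with $E=0$. Formula \eqref{eq:xi} gives $Y_0-Y_1=-\kappa\ip\alpha$, so
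\[
y_{[0]}=-y_{[4]}=Y_1+P\alpha+F\alpha,\qquad y_{[1]}=-y_{[5]}=Y_1 .
\]
Since $\ip\alpha\ge\delta/N$ and $A$ is large, we have $Y_1\ge0.8A\ip\alpha$ and $y_{[0]}>0$. The other four rows have modulus at most $0.4A\ip\alpha$. Hence $v=\phi_0(y)$ for the function $\phi_0(y):=\operatorname{sign}(y)\psi(|y|-Y_1)$ in $S^{\rm odd}_{0,1/2}$.

Under this periodic input, the periodic states of \eqref{eq:plant} vary by at most $C\varepsilon$. Summing over a period gives $\zeta_t=D\Pi v+O(C\varepsilon)$ and $x_t=\Pi v+O(C\varepsilon)$. Thus $\tilde y:=-Gv$ equals $y+O(C\varepsilon)$, and $J^4\tilde y=-\tilde y$.

Consider the points $(\tilde y_t,v_t)$ together with $(0,0)$. If two ordinates differ, they differ by at least $\delta$. The abscissae then differ in the same direction by at least as much, since $\phi_0$ has slope at most $1/2$ and $C\varepsilon<\delta$. Linear interpolation with constant extrapolation gives $\phi\in S^{\rm odd}_{0,1}$ with $v=\phi(-Gv)$. This is (Y).

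\emph{B) No approximate pattern exists.} Suppose (N) fails. After rescaling and absorbing $G-G_0$ into the disturbance, there is a solution for $G_0$ on $t<0$ with $\|y\|_\infty=1$ and $\|d\|_\infty\le\varepsilon^2$. Then $v$, $\zeta$ and $x$ are bounded by $C$. Over one period, $\zeta$ changes by at most $C\varepsilon$ and $x$ by at most $C\varepsilon^2$.

Write $\partial a_t=a_t-a_{t-T}$. We have
\begin{equation}\label{eq:diff}
\partial y_t=-\ip{e_t,\partial\zeta_t}+(F\partial v)_t+O(C\varepsilon^2),\qquad\partial v_t\,\partial y_t\ge(\partial v_t)^2/K .
\end{equation}
For some $\beta\ge1/C$, the first line of \eqref{eq:plant} and then \eqref{eq:diff} give
\begin{align*}
|\partial\zeta_{t+1}|^2&\le(1-\beta\varepsilon)|\partial\zeta_t|^2+2\varepsilon\,\partial v_t\ip{e_t,\partial\zeta_t}+C\varepsilon^2(\partial v_t)^2\\
&\le(1-\beta\varepsilon)|\partial\zeta_t|^2+\varepsilon\bigl(2\,\partial v_t(F\partial v)_t-(\partial v_t)^2/K\bigr)+C\varepsilon^5 .
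\end{align*}
Iterate this into the past. In the $\ell_2$ norm weighted by powers of $1-\beta\varepsilon$, the filter $F$ has norm at most $2\|F\|_1\le1/(5K)$. The middle terms therefore have nonpositive sum, and $|\partial\zeta_t|\le C\varepsilon^2$. Then \eqref{eq:diff} and $K\|F\|_1\le1/10$ give $\|\partial v\|_\infty\le C\varepsilon^2$.

Let $v^n\in\R^{\Z_T}$ list the values of $v$ on $[nT,(n+1)T)$. Summing the first line of \eqref{eq:plant} over this block gives $\zeta_{nT}=D\Pi v^n+O(C\varepsilon)$. The bound on $\partial v$ allows $F$ to be applied cyclically on the block. Thus $v^n$ solves \eqref{eq:static} for $x=x_{nT}$, with an error $O(C\varepsilon)$ in $y$. By \eqref{eq:lip}, $v^n=V(x_{nT})+O(C\varepsilon)$.

Summing the second line of \eqref{eq:plant} now shows that $x_{nT}$ obeys \eqref{eq:slow} with $\eta=\varepsilon^2T$ and $|\rho_n|\le C\varepsilon$. By Lemma~\ref{lem:slow}, $x$ is bounded by $C\varepsilon$. The same then holds for $v$, $\zeta$ and $y$. This contradicts $\|y\|_\infty=1$.
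\end{proof}

\subsection{Complexity of the margin}\label{sec:thms}

\begin{theorem}\label{th:red}
For each $L\in\mathrm{NE}$ there are an order $n_0$ and a polynomial-time algorithm with the following property. From a word $w$ and an integer $K\ge2$, it computes a plant $G$ of order at most $n_0$ and an integer $\Gamma$, both of size $O(|w|+\log K)$. If $w\in L$ then {\rm(Y)} holds and $k_{AS}\le1$. If $w\notin L$ then {\rm(N)} holds and $k_{AS}\ge K$.
\end{theorem}
\begin{proof}
Combine Propositions~\ref{prop:net} and~\ref{prop:plant} with Lemma~\ref{lem:exp}.
\end{proof}

\begin{theorem}\label{th:main}
There are absolute constants $n_0$ and $c>0$ such that the following statements hold for plants of order at most $n_0$. Here $b$ is the size of the input.
\begin{enumerate}
\item Approximating $k_{AS}$ within a factor $2^{cb}$ is NEXP-hard.
\item Every stability test with running time $O(2^{cb})$ fails to accept infinitely many pairs $(G,k)$ with $k_{AS}\ge2^{cb}k$.
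\item Every instability test with running time $O(2^{cb})$ fails to accept infinitely many pairs $(G,k)$ with $k\ge2^{cb}k_{AS}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $L$ be the disjoint union of three languages in NE. The first is an NEXP-complete language, padded so that it lies in NE. The second lies in $\mathrm{NTIME}(2^{2n})\setminus\mathrm{NTIME}(2^n)$, which is nonempty by the nondeterministic time hierarchy theorem \cite{SFM}. The third consists of the words $w$ such that the nondeterministic machine coded by $w$ accepts $w$ within $2^{2|w|}$ steps. Its complement is not in $\mathrm{NTIME}(2^n)$, since a machine accepting the complement would err on a long code for itself. Thus $L\in\mathrm{NE}$ is NEXP-hard, and neither $L$ nor its complement is in $\mathrm{NTIME}(2^n)$.

Apply Theorem~\ref{th:red} with $K=2^{|w|+1}$. The pairs $(G,2)$ and $(G,K/2)$ have size at most $c_1|w|$ for a constant $c_1$. Put $c=1/(2c_1)$. Then $2^{2cb}<K$, which proves statement 1.

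A stability test accepts $(G,2)$ only if $w\notin L$. If it accepted for all but finitely many such $w$, the complement of $L$ would be in $\mathrm{NTIME}(2^n)$. It therefore fails for infinitely many $w\notin L$, and for these $k_{AS}\ge K\ge2\cdot2^{cb}$. These margins are finite and unbounded, so infinitely many plants occur. Likewise, an instability test accepts $(G,K/2)$ only if $w\in L$. It must fail for infinitely many $w\in L$, and for these $k_{AS}\le1$.
\end{proof}

The class NEXP cannot be replaced by a larger one in the gap problem.

\begin{theorem}\label{th:complete}
The gap problem is NEXP-complete. It remains so for plants of order at most $n_0$.
\end{theorem}
\begin{proof}
Hardness follows from Theorem~\ref{th:red}. For membership, let $\mathcal A$ be the state matrix of the companion realization of $G$. By Cramer's rule, the solution of $\mathcal X-\mathcal A^\top\mathcal X\mathcal A=I$ has norm at most $2^{\mathrm{poly}(b)}$. Since $\|\mathcal A^t\|^2\le\|\mathcal X\|(1-1/\|\mathcal X\|)^t$, we obtain
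\begin{equation}\label{eq:powers}
\textstyle\sum_t\|\mathcal A^t\|\le2^{\mathrm{poly}(b)}.
\end{equation}
A certificate is a periodic rational pair $(y,v)$ of size $2^{\mathrm{poly}(b)}$ that can be interpolated in $S_{0,1}$ and satisfies $\|y\|_\infty>\Gamma\|y+Gv\|_\infty$. It can be checked in exponential time, and none exists in case (N).

In case (Y), scale the periodic solution so that $|y_0|=\|y\|_\infty=1$. By \eqref{eq:powers}, its states are covered by $2^{\mathrm{poly}(b)}$ disjoint cells of diameter $\omega=2^{-\mathrm{poly}(b)}$. Whenever two times $0<s<t$ within one period have states in the same cell, delete the times $s,\dots,t-1$. This leaves a cycle of length at most $2^{\mathrm{poly}(b)}$ that contains time $0$ and has state errors at most $\omega$. Round $y$ to the grid $\omega\Z$, and replace $\phi$ on this grid by $\omega\lfloor\phi/\omega\rfloor$, which preserves the slope restriction. By \eqref{eq:powers}, $\|y+Gv\|_\infty\le2^{\mathrm{poly}(b)}\omega$, where the first factor does not depend on $\omega$. For small enough $\omega$ this is a certificate.
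\end{proof}

\section{Discussion on Multipliers and the Kalman Conjecture}

Theorem~\ref{th:main} makes no assumption on the form of a certificate. It covers Zames--Falb multipliers, the copositive multipliers of \cite{Kh}, and piecewise or sum-of-squares Lyapunov functions, whenever the certificate can be checked in time $2^{o(b)}$. Statement 3 applies in the same way to every extension of the construction in \cite{SC}. Restricting to odd nonlinearities changes nothing, because (Y) uses an odd function and (N) allows all of $S_{0,K}$.

The exponential factor is the largest possible. At fixed order, Cramer's rule improves \eqref{eq:powers} to $2^{O(b)}$. The small-gain theorem then gives $k_{AS}\ge1/\|G\|_1\ge2^{-O(b)}$. A stable monic polynomial of fixed degree has bounded coefficients, so a nonzero plant has $k_{AS}\le k_N\le2^{O(b)}$. In the worst case, efficient criteria can therefore improve on these two classical bounds only by a constant in the exponent.

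Every plant in Theorem~\ref{th:red} has $k_N\ge K$. Indeed, a linear $\phi$ in the proof of Lemma~\ref{lem:slow} would have slope at most $C/A$, because $\osc v\le C$ and $\osc y\ge A$. This gives $\alpha=o$, contrary to \eqref{eq:threshold}. For linear gains the stability proof thus needs no assumption on patterns. The plants with $w\in L$ are periodic counterexamples to the Kalman conjecture, and by Theorem~\ref{th:main} such counterexamples cannot always be given short certificates.

These are worst-case statements. The order $n_0$ produced by the proof is extremely large, the constant $c$ is small, and the plants are very lightly damped. The results do not exclude sharp and efficient criteria at low orders, where the bracket is often tight.

\section{Conclusions}

A single slope-restricted nonlinearity can store an exponentially long computation, and a strictly proper plant of fixed order can verify it. As a result, the absolute stability margin is NEXP-hard to approximate even within an exponential factor. No class of efficiently checkable multipliers, Lyapunov functions or destabilizing constructions determines it within a subexponential factor for all plants. The smallest order at which this happens remains open.

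\end{document}
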